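\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}

\title[PMT for singular AH spaces up to codimension two]{Positive mass and rigidity for singular asymptotically hyperbolic spaces up to codimension two}
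\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By solving a $\sigma_2$ equation on singular spaces, we prove the positive mass theorem for asymptotically hyperbolic RCD spaces that are smooth outside a compact set of vanishing codimension-two measure. With no curvature condition near the singular set, we prove it in codimension $3-\frac2n$. In both cases the dimension, the topology and the other ends are arbitrary, and equality characterizes hyperbolic space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular spaces with an asymptotically hyperbolic end}

The positive mass theorem (PMT) for asymptotically hyperbolic (AH) manifolds says that the mass vector is future causal when the scalar curvature is at least $-n(n-1)$. It was proved for spin manifolds in \cite{Wang01,CH03}. Following the work of Brendle and Wang \cite{BW26}, it is now known in all dimensions without the spin condition \cite{HKLZ26,Tsang26}.

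On singular spaces the main tool has been to blow up the singular set conformally \cite{HSY25,BHHSZ26}. Khuri, Wang and Wang \cite{KWW26} reached codimension greater than $3-\frac2n$ in this way for asymptotically flat $L^\infty$ metrics. The same threshold appears in the obstructions to positive scalar curvature of Bi and Zhu \cite{BZ26} and of Wang, Wang and Xie \cite{WWX26}. Results that come closer to codimension two, such as \cite{JSZ22}, assume some regularity of the metric tensor across the singular set.

The AH case was studied by Shi, Sun and Wang \cite{SSW26}, who expect singularities with a synthetic lower Ricci bound to contribute positively to the mass. They work with \emph{almost-manifolds}. These are locally Ahlfors $n$-regular spaces with a Poincar\'e inequality, smooth outside a compact set $\cS$ with $\mathcal H^{n-2}(\cS)=0$ that is a finite union of Ahlfors regular pieces. Their Theorem 1.3 gives the PMT when $\dim_H\cS<\frac{n-2}2$ and either the space is RCD or $\Ric\ge-Cd(\cdot,\cS)^{-2}$ near $\cS$. In the equality case they show that the scalar curvature is constant, and that a spin regular part is Einstein. They identify the space with $\HH^n$ when $\cS=\varnothing$ and $\Ric+(n-1)g\in L^2$.

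We remove the dimension restriction altogether in the RCD case, which takes the PMT past the threshold $3-\frac2n$. We also remove the Ricci condition in the other case, and we prove rigidity with no further hypothesis. Throughout, $n\ge3$.

\begin{definition}[cf.\ \cite{Wang01}]
An \emph{AH end} is a region $E_0\cong S^{n-1}\times(0,\rho_0)$, bounded by the sphere $\{\rho=\rho_0\}$, on which
\[
g=\sinh^{-2}\rho\,(d\rho^2+\gamma_\rho),\qquad \gamma_\rho=\gamma+\frac{\rho^n}{n}h+O(\rho^{n+1}).
\]
Here $\gamma$ is the round metric and $\gamma_\rho$ is smooth up to $\rho=0$. We set
\[
\mathcal M(g)=\int_{S^{n-1}}\tr_\gamma h\,d\omega,\qquad \mathcal P(g)=\int_{S^{n-1}}(\tr_\gamma h)\,\omega\,d\omega .
\]
\end{definition}

\begin{definition}\label{def:space}
A \emph{singular space} is a metric space $(M,d)$ with compact closed balls and a decomposition $M=\cR\sqcup\cS$. The set $\cS$ is compact and possibly empty. The set $\cR$ is dense, and is a connected smooth $n$-manifold without boundary. It carries a Riemannian metric $g$ that gives curves the same length as $d$ does. We write $\mu$ for the Riemannian volume, extended by $\mu(\cS)=0$.

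The set $\cS$ is \emph{null in codimension $c$} if, for every $\epsilon>0$, it has a finite cover by balls $B_{r_i}(x_i)$ with $x_i\in\cS$, $r_i<\epsilon$ and
\[
\sum_i r_i^{-c}\mu(B_{4r_i}(x_i))<\epsilon .
\]
\end{definition}

On a locally Ahlfors $n$-regular space the last condition says that $\mathcal H^{n-c}(\cS)=0$.

\begin{theorem}\label{thm:main}
Let $M=\cR\sqcup\cS$ be a singular space. Suppose that $\cR$ contains an AH end $E_0$, possibly among other ends, and that $R_g\ge-n(n-1)$ on $\cR$. Assume that either
\begin{itemize}
\item[(I)] $\cS$ is null in codimension $3-\frac2n$, or
\item[(II)] $(M,d,\mu)$ is an $RCD(K,N)$ space with $N<\infty$, and $\cS$ is null in codimension $2$.
\end{itemize}
Then
\begin{equation}\label{eq:pmt}
\mathcal M(g)\ge|\mathcal P(g)|.
\end{equation}
Equality holds if and only if the metric completion of $(\cR,g)$ is isometric to $\HH^n$.
\end{theorem}

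An almost-manifold has $\mathcal H^{n-2}(\cS)=0$ by definition, and with its length metric it is the completion of its regular part. So we obtain the following.

\begin{corollary}
Let $M$ be an almost-manifold with an AH end and $R_g\ge-n(n-1)$. If $M$ is $RCD(K,N)$ with $N<\infty$, or if $\mathcal H^{n-3+2/n}(\cS)=0$, then \eqref{eq:pmt} holds. Equality holds only if $M$, with its length metric, is $\HH^n$.
\end{corollary}

Since $\frac{n-2}2<n-3+\frac2n$, this contains \cite[Theorem 1.3]{SSW26}.

\begin{remark}
The exponent in (I) is that of \cite{KWW26,BZ26,WWX26}, and it cannot be lowered in the class of Definition \ref{def:space}. For $a>0$, the AdS--Schwarzschild metric $(1+r^2+2ar^{2-n})^{-1}dr^2+r^2\gamma$ has negative mass. Its completion has one singular point, and the ball of radius $s$ about this point has volume comparable to $s^{3-2/n}$ for small $s$. This example is not Ahlfors regular, so it does not show sharpness among almost-manifolds. We also do not treat RCD spaces whose singular set has positive codimension-two measure, such as spaces with conical edges. These are not almost-manifolds.
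\end{remark}

To prove the inequality, we regard $g$ as part of an initial data set $(g,k)$ and deform $k$. Write
\begin{gather*}
\hat R=R_g+n(n-1),\qquad Q(k)=(\tr k)^2-|k|^2=2\sigma_2(k),\qquad J(k)=\divv k-d\tr k,\\
\cD(g,k)=R_g+Q(k)-2|J(k)|.
\end{gather*}
The dominant energy condition is $\cD\ge0$, and $\cD(g,g)=\hat R$. If $\cD$ exceeds a large multiple of $r_i^{-2}$ on each ball of a cover of $\cS$, then $\cS$ can be cut away. This is the shielding principle of Lesourd, Unger and Yau \cite{LUY24}, in the form used by Tsang \cite{Tsang26}; see also \cite{SY83}.

The new step is to create this energy density at almost no cost, with $g$ unchanged. We take
\[
k=(1+\kappa v)g-\nabla^2v,
\]
a form suggested by the Painlev\'e--Gullstrand slices of the Schwarzschild spacetime. Then $J(k)=-T(\nabla v)$, where $T=\Ric+(n-1)\kappa g$. When $T\ge0$, the energy condition follows from a $\sigma_2$ equation for $v$ whose right side contains $T(\nabla v,\nabla v)$. This is exactly the term that Bochner's formula cancels. As a result, $v$ is controlled by the $L^1$ norm of the prescribed energy density, which is of order $\sum r_i^{-2}\mu(B_{4r_i})$. This is why codimension two suffices in (II). In case (I) a conformal factor plays the role of $v$.

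For rigidity we vary both $g$ and $k$. Varying $g$ gives a static potential $V$, as in the work of Huang, Jang and Martin \cite{HJM20}. Varying $k$ gives a conformal Killing field $\xi$ with $|\xi|\le V$, in the spirit of the Lagrange multiplier method of Huang and Lee \cite{HL20}. The flow of $\xi$ forces constant curvature on an open subset of the AH end. No curvature estimate near $\cS$ or on the other ends is needed.

\subsection{Organization of the paper}

Section \ref{sec:eq} treats the $\sigma_2$ equation. Section \ref{sec:prelim} recalls the smooth PMT that we use. We shield the singular set under (II) in Section \ref{sec:rcd} and under (I) in Section \ref{sec:conf}. The inequality is proved in Section \ref{sec:pmt}, and rigidity in Sections \ref{sec:rigid} and \ref{sec:hyp}.

In both cases $\cS$ is null in codimension $2$. Hence bounded sets have finite volume. The functions $\min_i\min\{1,(d(x_i,\cdot)/r_i-1)_+\}$, for a sequence of covers, give Lipschitz cutoffs $\chi_j$. These vanish near $\cS$, equal $1$ outside neighborhoods that shrink to $\cS$, and satisfy
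\begin{equation}\label{eq:cutoff}
\int|\nabla\chi_j|^2\,d\mu\to0,\qquad \int|\nabla\chi_j|\,d\mu\to0 .
\end{equation}

\section{The \texorpdfstring{$\sigma_2$}{sigma-2} equation}\label{sec:eq}

In this section $M$ is a singular space satisfying (II). We fix a relatively compact open neighborhood $W$ of $\cS$ with smooth boundary, and assume that $\hat R\ge\sigma>0$ on $W\cap\cR$.

Double $\overline W$ along its boundary and smooth the metric near the seam. This gives a compact space $X$, with regular part $X^\circ$. Let $U\Subset W$ be a neighborhood of $\cS$ on which the metric has not been changed. Integrals in this section are over $X^\circ$. The RCD condition is used only through the next lemma.

\begin{lemma}\label{lem:rcd}
\begin{enumerate}
\item The Ricci curvature of $X^\circ$ is bounded below.
\item A Sobolev inequality $\|v\|_{L^q}\le C\|v\|_{W^{1,2}}$ holds on $X$ for some $q>2$.
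\item A bounded smooth function on $X^\circ$ with bounded Laplacian has bounded gradient.
\end{enumerate}
\end{lemma}

\begin{proof}
These statements are local, so it is enough to check them near $\cS$ in $M$. The Bochner inequality for functions compactly supported in $\cR$ gives $\Ric\ge Kg$. An $RCD(K,N)$ space is locally doubling and has a Poincar\'e inequality \cite{Raj12}, which gives (2) by \cite{HK00}.

For (3), multiply the function by a cutoff equal to $1$ near $\cS$. This gives a compactly supported $\varphi$ on $M$ with $\varphi$ and $\Delta\varphi$ bounded on $\cR$. Testing $\Delta\varphi$ against $\chi_j^2\varphi$ shows that $\nabla\varphi\in L^2$. By \eqref{eq:cutoff}, $\varphi\in W^{1,2}(M)$, and $\Delta\varphi$ is its weak Laplacian on all of $M$. Thus $\varphi=\int_0^\infty e^{-t}P_t(\varphi-\Delta\varphi)\,dt$, where $P_t$ is the heat flow. Since $\operatorname{Lip}(P_t\psi)\le C(1+t^{-1/2})\|\psi\|_\infty$ by \cite[Theorem 6.5]{AGS14}, $\varphi$ is Lipschitz.
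\end{proof}

Fix $\kappa\ge1$ with $T:=\Ric+(n-1)\kappa g\ge0$ on $X^\circ$, and put
\[
k[v]=(1+\kappa v)g-\nabla^2v .
\]
The Ricci identity gives
\begin{equation}\label{eq:J}
J(k[v])=-T(\nabla v).
\end{equation}
We have $\tr T=\hat R+C_0$, where $C_0=n(n-1)(\kappa-1)$. Put $C_1=2(C_0+\sigma)$ and $s_0=\sigma/(2C_1)$. For a bounded smooth function $\tau\ge0$ on $X^\circ$ and a tangent vector $p$ at $x$, define
\[
f(x,p)=\tau(x)+C_1\frac{|p|^2}{|p|^2+s_0^2},\qquad \Psi(x,p)=n(n-1)+T(p,p)+f(x,p).
\]

\begin{lemma}\label{lem:alg}
On $U\cap\cR$ we have $2|T(p)|\le\frac12\hat R$ when $|p|\le s_0$. For all $p$,
\[
R_g+\Psi(x,p)-2|T(p)|\ge\tau+\tfrac\sigma2 .
\]
\end{lemma}

\begin{proof}
If $|p|\le s_0$, then $2|T(p)|\le2s_0(\hat R+C_0)\le\frac12\hat R$, and both claims follow. If $|p|\ge s_0$, then $f\ge\tau+C_0+\sigma$. In this case use $2|T(p)|\le T(p,p)+\tr T$, which holds by the Cauchy--Schwarz inequality for $T\ge0$.
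\end{proof}

We would like to solve $Q(k[v])=\Psi(x,\nabla v)$. We study instead a uniformly elliptic approximation that is linear near $\cS$. Given $\theta\in C_c^\infty(U\cap\cR)$ with $0\le\theta<1$, write $k=k[v]$ and $H=\tr k$, and consider
\begin{equation}\label{eq:main}
H=\sqrt{\theta^2\big(|k|^2+\Psi(x,\nabla v)\big)+(1-\theta^2)n^2}\qquad\text{on }X^\circ .
\end{equation}

\subsection{Existence and local estimates}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:main} has a bounded smooth solution $v\ge0$. The functions $|\nabla v|$ and $\Delta v$ are bounded, and
\begin{equation}\label{eq:Qupper}
H\ge n,\qquad Q(k)\le n(n-1)+T(\nabla v,\nabla v)+\theta^2f(x,\nabla v).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the right side of \eqref{eq:main} minus $H$. It is a smooth function of $(x,v,\nabla v,\nabla^2v)$. Its derivative in $\nabla^2v$ lies between $(1-\max\theta)g$ and $2g$. It is convex in $\nabla^2v$, strictly decreasing in $v$, and Lipschitz in $\nabla v$. For such operators the Dirichlet problem on small balls has classical solutions, with interior $C^{2,\alpha}$ estimates, by the Evans--Krylov theory \cite{Tru83}. Zero is a subsolution and a large constant is a supersolution. Perron's method gives a solution between them, which is smooth by Schauder theory.

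Off $\supp\theta$ the equation reads $\Delta v=n\kappa v$, so Lemma \ref{lem:rcd}(3) applies. Inserting $|k|^2\ge H^2/n$ and $\Psi\ge n(n-1)$ in \eqref{eq:main} gives $H\ge n$, and hence $|k|^2\ge n$. Now \eqref{eq:Qupper} follows from $Q(k)=\theta^2\Psi+(1-\theta^2)(n^2-|k|^2)$.
\end{proof}

The next estimate survives as $\theta\to1$. Its proof follows the method of Cheng and Yau \cite{CY75}; see \cite{CW01} for gradient estimates for Hessian equations.

\begin{lemma}\label{lem:grad}
Let $D\Subset D'\Subset U\cap\cR$, with $D'$ open, and suppose that $\theta$ equals a constant $\theta_0\in[\frac12,1)$ on $D'$. Then, for every $t\in(0,1]$,
\[
|\nabla v|\le C\,t^{-1/2}(v+t)\qquad\text{on }D .
\]
The constant depends on $D$, $D'$, $g$, $\kappa$, $\sigma$ and $\|\tau\|_{C^1(D')}$, but not on $\theta$ or $t$.
\end{lemma}

\begin{proof}
On $D'$ we have $H^2=\theta_0^2|k|^2+\Psi_0$, with $\Psi_0=\theta_0^2\Psi+(1-\theta_0^2)n^2>0$. Let $B=\theta_0^2k/H$ and $a=g-B$. Then $|B|\le1$, $|k|\le2H$ and $0\le a\le2g$. Moreover,
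\begin{equation}\label{eq:lin}
a^{ij}k_{ij}=\frac{\Psi_0}H,\qquad a^{ij}\nabla_lk_{ij}=\frac{\nabla_l\Psi_0}{2H}.
\end{equation}
Put $u=v+t$, $w=\log u$, $Y=|\nabla w|^2$ and $\lambda=1+\kappa v$. Then $\lambda/u\le C/t$, and
\begin{equation}\label{eq:w}
\nabla^2w=\frac\lambda u\,g-\frac ku-dw\otimes dw .
\end{equation}
Take $\zeta\in C_c^\infty(D')$ with $0\le\zeta\le1$ and $\zeta=1$ on $D$. Suppose that the maximum of $\zeta^2Y$ is at least $A/t$, with $A$ large. At a maximum point, $1/t\le Y/A$ and $\zeta^{-2}\le Y/A$, so
\begin{equation}\label{eq:max}
|\nabla Y|\le CA^{-1/2}Y^{3/2},\qquad a^{ij}Y_{ij}\le CA^{-1}Y^2 .
\end{equation}

Let $e_1=\nabla w/|\nabla w|$. Since $\nabla^2w(\nabla w)=\frac12\nabla Y$, we get $k(e_1,e_1)\le-uY/2$ from \eqref{eq:w} and \eqref{eq:max}. Therefore $H\ge uY/4$, and $B$ has an eigenvalue at most $-uY/(8H)$. As $|B|\le1$, all eigenvalues of $B$ are at most $(1-(uY/8H)^2)^{1/2}$. Thus $a\ge\frac12(uY/8H)^2g$. The trace of \eqref{eq:w} gives $-\Delta w\ge H/u$. Together these yield
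\begin{equation}\label{eq:good}
a^{ij}w_{il}w_{jl}\ge\frac{Y^2}{128n}.
\end{equation}

Differentiating \eqref{eq:w} and using \eqref{eq:lin}, we find
\[
w_l\,a^{ij}\nabla_lw_{ij}=\Big(\kappa-\frac\lambda u\Big)Y\tr a+\frac{Y\Psi_0}{Hu}-a^{ij}w_iY_j-\frac{w_l\nabla_l\Psi_0}{2Hu}.
\]
The first three terms are at least $-CA^{-1/2}Y^2$. For the last one, use $|\partial_x\Psi|\le C(1+|p|^2)$, $|\partial_p\Psi|\le C(1+|p|)$ and $\nabla^2v(\nabla w)=u(\frac12\nabla Y+Y\nabla w)$. Since $Hu\ge u^2Y/4$ and $u\ge t$,
\[
\frac{|w_l\nabla_l\Psi_0|}{Hu}\le C\big(t^{-2}Y^{-1/2}+t^{-1}Y^{1/2}+Y\big)\le CA^{-1}Y^2 .
\]
Commuting derivatives costs $O(Y)$. With \eqref{eq:good} we obtain
\[
\tfrac12a^{ij}Y_{ij}\ge\Big(\frac1{128n}-CA^{-1/2}\Big)Y^2,
\]
which contradicts \eqref{eq:max} when $A$ is large.
\end{proof}

\subsection{The integral estimate}

\begin{proposition}\label{prop:integral}
There are constants $\mu_0,C>0$, independent of $U$, $\theta$ and $\tau$, such that if $\mu(U)\le\mu_0$ and $\int\tau\le\mu_0$, then $\int v\le C\int\tau$.
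\end{proposition}

\begin{proof}
Test Bochner's formula against $\chi_j^2$, using cutoffs at both copies of $\cS$:
\[
\int\chi_j^2\big(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)-(\Delta v)^2\big)
=2\int\chi_j\,\nabla\chi_j\cdot\big(\Delta v\,\nabla v-\nabla^2v(\nabla v)\big).
\]
Since $\nabla v$ and $\Delta v$ are bounded, Young's inequality and \eqref{eq:cutoff} show that $\nabla^2v\in L^2$ and $T(\nabla v,\nabla v)\in L^1$. The right side then tends to zero. So $\int((\Delta v)^2-|\nabla^2v|^2)=\int\Ric(\nabla v,\nabla v)$. The integrations by parts below are justified by \eqref{eq:cutoff} in the same way.

With $\lambda=1+\kappa v$ we have $Q(k)=n(n-1)\lambda^2-2(n-1)\lambda\Delta v+(\Delta v)^2-|\nabla^2v|^2$. Hence
\[
\int Q(k)=\int\Big(n(n-1)\lambda^2+(n-1)\kappa|\nabla v|^2+T(\nabla v,\nabla v)\Big).
\]
When we compare this with \eqref{eq:Qupper}, the terms containing $T$ cancel:
\begin{equation}\label{eq:energy}
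(n-1)\kappa\int\big(2nv+n\kappa v^2+|\nabla v|^2\big)\le I:=\int\theta^2f(x,\nabla v).
\end{equation}

It remains to bound $I$. We have $-\Delta v=(H-n)-n\kappa v$ with $H-n\ge0$, so $\int(H-n)=n\kappa\int v\le I$. Testing against $\min\{v,t\}$ gives $\int_{\{v<t\}}|\nabla v|^2\le tI$ for $t>0$. By \eqref{eq:energy} and the Sobolev inequality, $\mu\{v\ge t\}\le Ct^{-q}I^{q/2}$. Therefore
\[
I\le\int\tau+C_1s_0^{-2}\,tI+Ct^{-q}I^{q/2}.
\]
Fix $t=s_0^2/(4C_1)$. Also $I\le\int\tau+C_1\mu(U)\le(1+C_1)\mu_0$. Since $q>2$, the last term above is at most $I/4$ when $\mu_0$ is small. Thus $I\le2\int\tau$.
\end{proof}

From now on we take $U$ with $\mu(U)\le\mu_0$, and $\tau$ with $\int\tau\le\mu_0$.

\begin{corollary}\label{cor:small}
In the setting of Lemma \ref{lem:grad}, $v+|\nabla v|\le C$ on $D$, with $C$ independent of $\theta$. If $\tau=0$ on $D'$, then $\sup_D(v+|\nabla v|)\to0$ as $\int\tau\to0$, uniformly in $\theta$.
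\end{corollary}

\begin{proof}
Lemma \ref{lem:grad} with $t=1$ bounds $|\nabla\log(1+v)|$ near $D$. With Proposition \ref{prop:integral} this bounds $v$ and $|\nabla v|$ there. If $\tau=0$ on $D'$, these bounds are uniform in $\tau$, so $v\to0$ uniformly near $D$. Now apply Lemma \ref{lem:grad} with small $t$.
\end{proof}

\subsection{Removing the approximation}

Solutions of \eqref{eq:main} fall short of $Q(k)\ge\Psi$ by about $(1-\theta^2)|k|^2$, and we have no pointwise bound on $k$. We overcome this by the Riemannian averaging of Greene and Wu \cite{GW79}.

\begin{proposition}\label{prop:average}
Let $D\subset U\cap\cR$ be compact and let $\eta>0$. There is a smooth function $\bar v$ near $D$ such that, on $D$,
\begin{equation}\label{eq:exact}
\tr(k[\bar v]+\eta g)>0,\qquad Q(k[\bar v]+\eta g)\ge\Psi(x,\nabla\bar v).
\end{equation}
Let $\cA\subset U\cap\cR$ be a fixed compact set, and suppose that $\tau$ vanishes on a fixed neighborhood of $\cA$. If $D\supset\cA$, then $\bar v$ can be chosen with $\sup_\cA(|\bar v|+|\nabla\bar v|)\to0$ as $\int\tau\to0$, uniformly in $D$ and $\eta$.
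\end{proposition}

\begin{proof}
Let $r>0$ be small. Choose $\theta$ equal to $\theta_0=(1-r^2)^{1/2}$ on an open set $D'\Supset D$ that is independent of $r$. For the last assertion, let $D'$ also contain a fixed neighborhood of $\cA$. Let $v$ solve \eqref{eq:main}. The constants below may depend on $D$ and $\tau$, but not on $r$.

For a tensor $S$, let $\av S(x)$ be the average, over $z\in T_xM$ with $|z|<r$, of $S(\exp_xz)$ transported radially to $x$. Put $\bar v=\av v$.

Near $D$ we have $v+|\nabla v|\le C$, and so $|\nabla^2v|\le CH$. Also $H>0$, and integrating $H=n(1+\kappa v)-\Delta v$ over a geodesic ball of radius $r$ gives
\begin{equation}\label{eq:Hav}
n\le\av H\le C/r .
\end{equation}

Let $c$ be a unit speed geodesic with $c(0)=x$, and let $z(t)$ be parallel along $c$ with $|z|<r$. By the Jacobi equation, the velocity of $t\mapsto\exp_{c(t)}z(t)$ at $t=0$ differs from the radial transport of $c'(0)$ by $O(r^2)$. Its acceleration is $O(r)$, since it is smooth in $z$ and vanishes at $z=0$. Differentiating $\bar v(c(t))$ and using \eqref{eq:Hav}, we get
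\begin{equation}\label{eq:commute}
\nabla\bar v=\av{\nabla v}+O(r^2),\qquad k[\bar v]=\av k+O(r).
\end{equation}

By \eqref{eq:main}, $H\ge\theta_0(|k|^2+\Psi)^{1/2}$. Jensen's inequality gives $\av H^2\ge\theta_0^2(|\av k|^2+\av{\sqrt\Psi}^2)$. Hence
\[
Q(\av k)\ge\av{\sqrt\Psi}^2-2r^2\av H^2\ge\av{\sqrt\Psi}^2-Cr\av H .
\]
By the $L^1$ Poincar\'e inequality on the ball $\{|z|<r\}$, the mean deviation of the transported $\nabla v$ from $\av{\nabla v}$ is at most $Cr(1+\av{|\nabla^2v|})\le Cr\av H$. The function $\sqrt\Psi$ is bounded and Lipschitz on the relevant compact set of pairs $(x,p)$. Therefore $\av{\sqrt\Psi}^2\ge\Psi(x,\nabla\bar v)-Cr\av H$.

Combining these estimates with \eqref{eq:commute} and $|\av k|\le2\av H$, we obtain
\[
Q(k[\bar v]+\eta g)\ge\Psi(x,\nabla\bar v)-Cr\av H+2(n-1)\eta\,(\av H-Cr).
\]
For small $r$ this gives \eqref{eq:exact}. The last assertion follows from Corollary \ref{cor:small} and \eqref{eq:commute}.
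\end{proof}

\section{Spaces with an AH end and singularities}

\subsection{The smooth theorem and shields}\label{sec:prelim}

Let $g_\HH=\sinh^{-2}\rho\,(d\rho^2+\gamma)$. For a unit vector $e\in\mathbb R^n$ put
\[
V_e=\frac{\cosh\rho-e\cdot\omega}{\sinh\rho}\ \ge\ \tanh\frac\rho2 .
\]
For a metric $g'=g_\HH+\varepsilon$ on the end, the mass functional of \cite{CH03} is
\[
m_e(g')=\lim_{\rho'\to0}\int_{\{\rho=\rho'\}}\big(V_e(\divv\varepsilon-d\tr\varepsilon)+\tr\varepsilon\,dV_e-\varepsilon(\nabla V_e)\big)(\nu),
\]
where all operations use $g_\HH$, and $\nu$ points to infinity. For our metric, $m_e(g)=\mathcal M(g)-e\cdot\mathcal P(g)$. We say that $g'$ has \emph{standard decay} if $g'-g_\HH=O(\rho^n)$ and $\hat R_{g'}=O(\rho^{n+1})$, together with all $g_\HH$-covariant derivatives. An AH end has standard decay.

We use the following case of the hyperboloidal PMT of Hirsch, Khuri, Lesourd and Zhang. For $n=3$ it is due to Sakovich \cite{Sak21}.

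\begin{theorem}[{\cite[Theorem 1.1]{HKLZ26}}]\label{thm:smooth}
Let $(\widehat M^n,g')$, $n\ge3$, be a smooth complete connected oriented manifold without boundary. Suppose that the complement of a compact set is a single end with standard decay. Let $k'$ be a smooth symmetric $2$-tensor that equals $g'$ outside a compact set. If $\cD(g',k')\ge0$, then $m_e(g')\ge0$ for every $e$.
\end{theorem}

For a function $\beta$ we have
\begin{equation}\label{eq:shift}
\cD(g,k+\beta g)\ge\cD(g,k)+2(n-1)\beta\tr k+n(n-1)\beta^2-2(n-1)|\nabla\beta| .
\end{equation}

\begin{definition}
Let $W$ be a relatively compact open neighborhood of $\cS$ with smooth boundary. A \emph{shield in $W$} is a triple $(\tilde g,\tilde k,\beta)$. Here $(\tilde g,\tilde k)$ is smooth on $\cR$, and $\beta:M\to[0,\infty]$ is continuous, and locally Lipschitz where it is finite. We require that:
\begin{enumerate}
\item $(\tilde g,\tilde k,\beta)=(g,g,0)$ outside a compact subset of $W$, and $\beta=\infty$ near $\cS$;
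\item for some $c>0$, almost everywhere on $W\cap\{\beta<\infty\}$,
\begin{equation}\label{eq:shield}
\tr_{\tilde g}\tilde k\ge0,\qquad \cD(\tilde g,\tilde k)+n(n-1)\beta^2-2(n-1)|\nabla\beta|_{\tilde g}\ge c .
\end{equation}
\end{enumerate}
\end{definition}

In the next two subsections $M$ need not have an AH end. For a cover of $\cS$ by balls we write $d_i=d(x_i,\cdot)$ and $B_{r}^i=B_r(x_i)$.

\subsection{Shielding under the RCD condition}\label{sec:rcd}

\begin{proposition}\label{prop:shieldII}
If \textup{(II)} holds and $\hat R\ge\sigma>0$ on $W\cap\cR$, then there is a shield in $W$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:eq} and take $\tilde g=g$. Choose cutoffs $\chi,\chi_1$ supported in $U$, with $\chi=1$ near $\cS$ and $\chi_1=1$ near $\supp\chi$. Let $\cA$ be the closure of $\{0<\chi<1\}$. Fix $\eta>0$ with $4(n-1)\eta|\nabla\chi_1|\le\sigma/2$.

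Cover $\cS$ by small balls $B^i_{r_i}$ with $\sum r_i^{-2}\mu(B^i_{4r_i})<\epsilon$. Choose $\tau$ supported in $\bigcup B^i_{4r_i}$, with $\tau\ge6(n-1)r_i^{-2}$ on $B^i_{2r_i}$ and $\int\tau\le6(n-1)\epsilon$. Put
\[
\beta=\max_i\Big(\frac1{(d_i-r_i)_+}-\frac1{r_i}\Big)_+ .
\]
Where $\beta$ is positive and finite and the $i$-th term is the largest, we have almost everywhere $2|\nabla\beta|\le2(\beta+r_i^{-1})^2\le3\beta^2+6r_i^{-2}$. Since $n\ge3$,
\begin{equation}\label{eq:beta}
2(n-1)|\nabla\beta|\le n(n-1)\beta^2+\tau .
\end{equation}

Let $D$ be the closure of $\supp\chi\cap\{\beta<\infty\}$, and let $\bar v$ be given by Proposition \ref{prop:average}. Set
\[
\tilde k=k[\chi\bar v]+2\eta\chi_1g
\]
near the closure of $\{\beta<\infty\}$, and extend it smoothly to $\cR$. By \eqref{eq:beta}, it suffices to show that $\tr\tilde k>0$ and $\cD(g,\tilde k)\ge\tau+\sigma/2$ on $W\cap\{\beta<\infty\}$.

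At points off $\cA$ where $\chi=1$, this follows from \eqref{eq:exact}, \eqref{eq:J} and Lemma \ref{lem:alg}. At points off $\cA$ where $\chi=0$, it follows from \eqref{eq:shift} and the choice of $\eta$.

On $\cA$ we have $\tau=0$ and
\[
\tilde k=\chi\,(k[\bar v]+\eta g)+(1-\chi)g+\big((2-\chi)\eta g+E\big),\qquad |E|\le C(|\bar v|+|\nabla\bar v|),
\]
where $C$ depends only on $\chi$. For small $\epsilon$ we have $|E|\le\eta$ and $|\nabla(\chi\bar v)|\le s_0$ on $\cA$. The set of tensors with $\tr k\ge(|k|^2+n(n-1))^{1/2}$ is convex and is preserved by adding nonnegative tensors. It contains $g$ and $k[\bar v]+\eta g$, so it contains $\tilde k$. Thus $\tr\tilde k>0$ and $Q(\tilde k)\ge n(n-1)$. By \eqref{eq:J} and Lemma \ref{lem:alg}, $\cD(g,\tilde k)\ge\hat R-2|T(\nabla(\chi\bar v))|\ge\sigma/2$.
\end{proof}

\subsection{Shielding without a curvature condition}\label{sec:conf}

Fix a smooth nondecreasing concave function $\Theta$ on $\mathbb R$, with $\Theta(t)=t$ for $t\le\frac14$ and $\Theta$ constant for $t\ge\frac12$. The following is a local version of the conformal blow-up in \cite{KWW26,BZ26}.

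\begin{proposition}\label{prop:shieldI}
If \textup{(I)} holds and $\hat R\ge\sigma>0$ on $W\cap\cR$, then there is a shield in $W$.
\end{proposition}

\begin{proof}
Choose cutoffs $\chi,\chi_1$ compactly supported in $W$, with $\chi=1$ outside a collar of $\partial W$ and $\chi_1=1$ near $\supp\chi$. Fix $\delta>0$ with $2(n-1)\delta|\nabla\chi_1|\le\sigma/2$, and then $A\ge1$ with $\delta A^{n/(n-2)}>1$. Cover $\cS$ by small balls $B^i_{r_i}$ with $\sum r_i^{-(3-2/n)}\mu(B^i_{4r_i})<\epsilon$, and put $A_i=Ar_i^{-(n-2)/n}$.

Let $D$ be obtained from $\overline W$ by removing a smoothly bounded open neighborhood of $\cS$ whose closure lies in $\bigcup B^i_{r_i}$. Choose sets $Z_i$, closed and smoothly bounded in $\cR$, with $B^i_{2r_i}\cap\cR\subset Z_i\subset B^i_{3r_i}$. Let $\phi_i:D\to[0,1]$ minimize the Dirichlet energy subject to $\phi_i=1$ on $Z_i\cap D$ and $\phi_i=0$ on $\partial W$. In the interior of $D$ it is continuous, and harmonic off $Z_i$. Testing against $1-\phi_i$ shows that its flux through $\partial W$ equals its energy, which is at most $r_i^{-2}\mu(B^i_{4r_i})$.

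The function $\sum A_i\phi_i$ is nonnegative and harmonic on a fixed collar of $\partial W$. It vanishes on $\partial W$ and has flux at most $A\epsilon$. By the Harnack inequality and the Hopf lemma, it tends to zero smoothly on compact subsets of the collar as $\epsilon\to0$. Set
\[
u=1+\chi\sum_iA_i\,\frac{\Theta(\phi_i)}{\Theta(1)} .
\]
This function is smooth in the interior of $D$, and $u\ge A_i$ on $B^i_{2r_i}\cap D$. It is superharmonic except on $\supp\nabla\chi$, where it is $C^2$-close to $1$. Extend it to a smooth function $u\ge1$ on $\cR$, modifying it only inside $\bigcup B^i_{r_i}$, with $u=1$ outside $W$.

Let $b=\frac n{(n-1)(n-2)}$ and $\tilde k=\tilde g=u^{2b}g$. The conformal change formula reads
\[
u^{2b}R_{\tilde g}=R_g-\frac{2n}{n-2}\frac{\Delta u}u+\frac n{n-1}|\nabla\log u|^2 .
\]
So, for small $\epsilon$, on $W\setminus\bigcup B^i_{r_i}$ we have
\begin{equation}\label{eq:confslack}
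\cD(\tilde g,\tilde k)=\hat R_{\tilde g}\ge\tfrac34\sigma u^{-2b}+\tfrac n{n-1}|\nabla\log u|_{\tilde g}^2 .
\end{equation}

Put $\beta_0=\delta\chi_1u^{n/(n-1)}$. Put $\beta_i=A_i^{-b}(d_i-r_i)_+^{-1}$ on $B^i_{2r_i}$, and $\beta_i=0$ elsewhere. Let $\beta$ be the maximum of these functions. Since $b+\frac n{n-1}=\frac n{n-2}$, the choice of $A$ gives $\delta A_i^{n/(n-1)}>A_i^{-b}r_i^{-1}$. Thus $\beta_0>\beta_i$ near $\partial B^i_{2r_i}\cap D$. So $\beta$ is continuous, and locally Lipschitz where it is finite.

It remains to check \eqref{eq:shield}. Where $\beta=\beta_i$, we have $|\nabla\beta|_{\tilde g}\le u^{-b}A_i^b\beta^2\le\beta^2$. Where $\beta=\beta_0$ and $\chi_1=1$,
\[
2(n-1)|\nabla\beta|_{\tilde g}=2n\beta|\nabla\log u|_{\tilde g}\le n(n-1)\beta^2+\tfrac n{n-1}|\nabla\log u|_{\tilde g}^2 .
\]
Where $\chi_1<1$, we have $u=1$ and $2(n-1)|\nabla\beta|\le\sigma/2$. In each case \eqref{eq:confslack} gives \eqref{eq:shield}, because $u$ is bounded on $D$.
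\end{proof}

\subsection{Proof of the positive mass theorem}\label{sec:pmt}

From now on $M$ is as in Theorem \ref{thm:main}. For the rigidity argument we need the inequality for a larger class of data.

\begin{proposition}\label{prop:data}
Let $g'$ be a metric on $\cR$ that is uniformly equivalent to $g$, is a constant multiple of $g$ near $\cS$, and has standard decay on $E_0$. Let $k'$ satisfy $\cD(g',k')\ge0$. Suppose that $k'=g'$ and $\hat R_{g'}>0$ outside a compact set $\cC\subset\cR$, and that $\hat R_{g'}\ge\sigma>0$ near $\cS$. Then $m_e(g')\ge0$ for every $e$.
\end{proposition}

\begin{proof}
Conditions (I) and (II) are invariant under scaling. So Proposition \ref{prop:shieldII} or \ref{prop:shieldI} gives a shield $(\tilde g,\tilde k,\beta)$ for $g'$ in a small neighborhood $W$ of $\cS$. Outside $W$ we let $(\tilde g,\tilde k)=(g',k')$. Choose a compact set $\cC'\subset M$ whose interior contains $\overline W\cup\cC\cup\partial E_0$. If $\cR$ is not orientable, pull everything back to the orientation cover and let $E_0$ denote one of its two lifts. The other lift is then treated as an arbitrary end.

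We first shield the other ends. Let $s$ be the $g'$-distance from $\cC'\cup E_0$. On $\{s>0\}$ put
\[
\beta=\eta s\quad\text{if }s\le1,\qquad \beta=(\eta^{-1}+1-s)_+^{-1}\quad\text{if }s\ge1 .
\]
The function $\hat R_{g'}$ has a positive lower bound near the compact closure of $\{0<s\le1\}$. On $\{s\ge1\}$ we have $|\nabla\beta|\le\beta^2$. So for small $\eta$, \eqref{eq:shield} holds for some $c>0$ at almost every point near $\supp\beta$ where $\beta<\infty$.

The closure of $\{\beta<\infty\}$ now lies in the interior of a connected, smoothly bounded, closed domain $D$ of the regular part, with $D\setminus E_0$ compact. If $\partial D\neq\varnothing$, glue to $D$ a second copy of $D$ in which the end has been replaced by a ball. We get an oriented manifold $\widehat M$ without boundary and with one end. Extend $\tilde g$ and $\tilde k$ smoothly to $\widehat M$, and put $\beta=\infty$ on the new part.

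Let $\beta_\Lambda=\min\{\beta,\Lambda\}$. On the compact set $\{\beta\ge\Lambda\}$ we have $\nabla\beta_\Lambda=0$ almost everywhere. There the right side of \eqref{eq:shift} is at least $n(n-1)\Lambda^2-C\Lambda-C$, with $C$ independent of $\Lambda$. So for large $\Lambda$, the right side of \eqref{eq:shift} for $(\tilde g,\tilde k,\beta_\Lambda)$ is at least $c$ almost everywhere near $\supp\beta_\Lambda$. Mollifying the Lipschitz function $\beta_\Lambda$ keeps this expression positive. The resulting smooth data $(\tilde g,\tilde k+\beta_\Lambda\tilde g)$ satisfy $\cD\ge0$ and equal $(g',g')$ near infinity. Theorem \ref{thm:smooth} applies.
\end{proof}

Let $L=-\Delta+n$, $c_n=\frac{4(n-1)}{n-2}$ and $\alpha=\frac{n+2}{n-2}$. The inequality $u^\alpha\ge1+\alpha(u-1)$ shows that, for $u>0$ and any background metric,
\begin{equation}\label{eq:conf}
u^\alpha\hat R_{u^{4/(n-2)}g}\ge\hat R_g\,u+c_nL(u-1).
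\end{equation}
Suppose that $w=O(\rho^n)$ and $Lw=O(\rho^{n+1})$, with all derivatives. Then $(1+w)^{4/(n-2)}g$ has standard decay, and
\begin{equation}\label{eq:mass}
m_e\big((1+w)^{4/(n-2)}g\big)=m_e(g)+c_n\lim_{\rho'\to0}\int_{\{\rho=\rho'\}}(w\,\partial_\nu V_e-V_e\,\partial_\nu w).
\end{equation}

On $E_0$ we have $L\rho^a=(a+1)(n-a)\rho^a+O(\rho^{a+2})$. So $\rho^n(1-\rho)$ and $\rho^{n-1}$ are strict supersolutions for small $\rho$. Concavity gives
\begin{equation}\label{eq:Theta}
L\Theta(w)\ge\Theta'(w)Lw+n\big(\Theta(w)-w\Theta'(w)\big),\qquad \Theta(w)-w\Theta'(w)\ge0 .
\end{equation}
For a large constant $\Lambda$, define $\phi_0=\Theta(\Lambda\rho^n(1-\rho))$ and $\phi_1=\Theta(\Lambda\rho^{n-1})$ for small $\rho$, and extend them by a constant. Both are bounded, positive and constant off $E_0$, and $L\phi_0,L\phi_1>0$ on $\cR$.

\begin{proof}[Proof of \eqref{eq:pmt}]
By \eqref{eq:conf}, Proposition \ref{prop:data} applies to $k'=g'=(1+\epsilon\phi_0)^{4/(n-2)}g$. Letting $\epsilon\to0$ in \eqref{eq:mass} gives $m_e(g)\ge0$ for every $e$.
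\end{proof}

\subsection{Proof of curvature rigidity}\label{sec:rigid}

Let $G$ be the minimal Green operator of $L$ on $\cR$, obtained from Dirichlet problems on an exhaustion. Take a cutoff $\chi$ supported in $E_0$ and equal to $1$ near infinity. For a unit vector $e$, put
\begin{equation}\label{eq:V}
V=\chi V_e-GL(\chi V_e).
\end{equation}
Since $LV_e=O(\rho^{n-1})$, the barrier $\phi_1$ shows that $V=V_e+O(\rho^{n-1})$ on $E_0$, and that $V$ is bounded off $E_0$. Elliptic estimates give the same decay for the derivatives of $V-V_e$. We have $LV=0$. As $V$ is a limit of solutions with nonnegative boundary values, $V>0$.

For $F\in C_c^\infty(\cR)$, the function $w=GF$ satisfies $|w|\le C\phi_0$. Green's formula and the symmetry of $G$ give
\begin{equation}\label{eq:green}
\lim_{\rho'\to0}\int_{\{\rho=\rho'\}}(w\,\partial_\nu V_e-V_e\,\partial_\nu w)=\int_\cR VF .
\end{equation}
Write $\mathsf E=\Ric+(n-1)g$.

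\begin{lemma}\label{lem:kid}
If $m_e(g)=0$, then $\nabla^2V=V(\mathsf E+g)$ on $\cR$. Moreover, there is a smooth vector field $\xi$ on $\cR$ with
\[
\mathcal L_\xi g=2Vg,\qquad |\xi|\le V .
\]
\end{lemma}

\begin{proof}
Let $\dot g$ and $\pi$ be smooth symmetric $2$-tensors supported in a compact set $\cC\subset\cR$. Define $\dot k$ by $\pi=\dot k-(\tr\dot k)g$. With $R'$ the linearized scalar curvature, put
\[
\mathcal E=-R'(\dot g)+2\tr\pi+2|\divv\pi| .
\]
We claim that $\int V\mathcal E\ge0$. Take $F\in C_c^\infty(\cR)$ with $c_nF\ge\mathcal E$ everywhere, and strictly on $\cC$. Let $w=GF$.

For a compact, smoothly bounded neighborhood $Z$ of $\cS$, let $\phi_Z$ be the least nonnegative function with $\phi_Z=1$ on $Z$ and $L\phi_Z=0$ outside $Z$. If $\cS=\varnothing$, take $\phi_Z=0$. Comparison with $1-\chi_j$ shows that $\int(|\nabla\phi_Z|^2+n\phi_Z^2)\to0$ as $Z$ shrinks to $\cS$. Hence $\phi_Z\to0$ smoothly on compact subsets of $\cR$, and $\phi_Z/\phi_0\to0$ uniformly on $E_0$.

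For small $t>0$ define
\[
u=1+\Theta(tw+\phi_Z)+\epsilon\phi_0,\qquad g'=u^{4/(n-2)}(g+t\dot g),\qquad k'=g'+t\dot k .
\]
We choose $Z$ and $\epsilon>0$ so small that $\phi_Z+\epsilon\phi_0$ is $O(t^2)$ in $C^2(\cC\cup\supp F)$, and contributes $O(t^2)$ to \eqref{eq:mass}. Then $u$ is smooth, is bounded above and away from zero, and is a constant larger than $1$ near $\cS$.

Off $\cC$ we have $F\ge0$, so \eqref{eq:Theta} and \eqref{eq:conf} give $\hat R_{g'}>0$. They also give a positive lower bound for $\hat R_{g'}$ near $\cS$. On $\cC$, \eqref{eq:conf} gives
\[
\cD(g',k')\ge t(c_nF-\mathcal E)-O(t^2)>0 .
\]
By Proposition \ref{prop:data}, \eqref{eq:mass} and \eqref{eq:green},
\[
0\le m_e(g')=tc_n\int VF+O(t^2).
\]
So $\int VF\ge0$. Letting $c_nF$ decrease to $\mathcal E$ proves the claim.

Take $\pi=0$ and both signs of $\dot g$. We get $\nabla^2V-(\Delta V)g-V\Ric=0$, which is the first assertion because $\Delta V=nV$.

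Next take $\dot g=0$ and both signs of $\pi$. We get $|\int V\tr\pi|\le\int V|\divv\pi|$. By the Hahn--Banach theorem in $L^1(V\,d\mu)$, there is a measurable vector field $\xi$ with $|\xi|\le V$ and $\int V\tr\pi=-\int\xi\cdot\divv\pi$ for all $\pi$. This is the weak form of $\mathcal L_\xi g=2Vg$. The system is overdetermined elliptic, so $\xi$ is smooth.
\end{proof}

\begin{proposition}\label{prop:const}
If $m_e(g)=0$, then $g$ has constant curvature $-1$, and $\nabla^2V=Vg$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The field $\xi$ near infinity.} We claim that $\xi(V)/V^2\to1$ as $\rho\to0$. Note that $V/V_e\to1$, since $V_e\ge\tanh(\rho/2)$ and $n\ge3$. Let $p_j$ tend to infinity in $E_0$. Choose upper half-space coordinates $(x,y)$ for $g_\HH$ in which $p_j=(0,1)$ and $V_e/V_e(p_j)=1/y$. By elliptic estimates, a subsequence of $(g,V/V(p_j),\xi/V(p_j))$ converges locally in $C^1$ to $(g_\HH,1/y,\xi_\infty)$.

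The limit satisfies $\mathcal L_{\xi_\infty}g_\HH=2y^{-1}g_\HH$, and its Euclidean norm is at most $1$. A conformal Killing field on a Euclidean domain of dimension at least $3$ is polynomial, so $\xi_\infty$ is constant. The equation gives $\xi_\infty(y)=-1$, and thus $\xi_\infty(1/y)=1/y^2$. This proves the claim.

\textbf{Step 2: Constant curvature on an open set.} Choose $\rho_1$ so that $0<\xi(V)\le2V^2$ on $\{\rho\le\rho_1\}$. The open set
\[
O=\Big\{\rho<\rho_1,\ V<\min_{\{\rho=\rho_1\}}V\Big\}
\]
is nonempty, because $V\to0$ along the ray $\omega=e$. Consider an integral curve of $-\xi$ starting in $O$. The function $V$ decreases along it, so it stays in $O$ and has bounded speed. It therefore exists for all $t\ge0$. Along it $(1/V)'\le2$, so $\int_0^\infty V\,dt=\infty$.

Let $\mathsf W$ be the Weyl tensor. From $\mathcal L_\xi g=2Vg$ we have $\mathcal L_\xi\Ric=-(n-2)\nabla^2V-(\Delta V)g$. By Lemma \ref{lem:kid} this says $\mathcal L_\xi\mathsf E=-(n-2)V\mathsf E$. With the conformal invariance of $\mathsf W$, we obtain
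\[
\xi(|\mathsf E|^2)=-2nV|\mathsf E|^2,\qquad \xi(|\mathsf W|^2)=-4V|\mathsf W|^2 .
\]
If $\mathsf E$ or $\mathsf W$ were nonzero at the starting point, it would be unbounded along the curve. Both are bounded on $E_0$, so both vanish on $O$. Thus $g$ has curvature $-1$ on $O$, and $\nabla^2V=Vg$ there.

\textbf{Step 3: Continuation.} By Lemma \ref{lem:kid}, the metric $g+V^2dt^2$ on $\cR\times\mathbb R$ is Einstein. Hence it is analytic in harmonic coordinates \cite{DK81}. It has curvature $-1$ on $O\times\mathbb R$, and so everywhere, since $\cR$ is connected. This gives both assertions.
\end{proof}

\subsection{From constant curvature to hyperbolic space}\label{sec:hyp}

On $E_0$, the Riccati equation for the level sets of $\rho$ gives
\begin{equation}\label{eq:ricnn}
\mathsf E(\nu,\nu)=-\frac{n-2}2\rho^n\tr_\gamma h+O(\rho^{n+1}).
\end{equation}
If the completion of $\cR$ is $\HH^n$, then $\tr_\gamma h=0$ and equality holds in \eqref{eq:pmt}. The converse completes the proof of Theorem \ref{thm:main}.

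\begin{proposition}
If $\mathcal M(g)=|\mathcal P(g)|$, then the completion of $(\cR,g)$ is isometric to $\HH^n$.
\end{proposition}

\begin{proof}
We have $m_e(g)=0$ for some $e$. By Proposition \ref{prop:const} and \eqref{eq:ricnn}, $\tr_\gamma h=0$. So $m_e(g)=0$ for every $e$, and Proposition \ref{prop:const} applies to all of them.

Define $\Phi_0,\dots,\Phi_n$ by \eqref{eq:V}, with $V_e$ replaced by $\coth\rho$ and $\omega_i/\sinh\rho$. By linearity, $\nabla^2\Phi_a=\Phi_ag$ and $\Phi_0>0$. Hence each function $\nabla\Phi_a\cdot\nabla\Phi_b-\Phi_a\Phi_b$ is constant. By the asymptotics, these constants form the Minkowski matrix $\operatorname{diag}(-1,1,\dots,1)$. In an orthonormal frame, the matrix with rows $(\Phi_a,\nabla\Phi_a)$ is therefore a Lorentz matrix. So $\Phi=(\Phi_0,\dots,\Phi_n)$ is a local isometry from $\cR$ to the hyperboloid $\HH^n$.

The map $\Phi$ is bounded off $E_0$. If $M\setminus E_0$ were unbounded, then $\cR\setminus E_0$ would contain arbitrarily long geodesics. Their images would be arbitrarily long geodesics in a bounded subset of $\HH^n$, which is impossible. So there are no other ends, and preimages of bounded sets are bounded in $M$.

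The function $\mathsf n(y)=\#\Phi^{-1}(y)$ is therefore locally integrable. For a compactly supported smooth vector field $Y$ on $\HH^n$, \eqref{eq:cutoff} gives
\[
\int_{\HH^n}\mathsf n\divv Y=\int_\cR\divv(\Phi^*Y)=0 .
\]
So $\mathsf n$ is constant almost everywhere. Since $\Phi_0-\coth\rho\to0$ in $E_0$, comparing the volumes of large sublevel sets shows that the constant is $1$. As $\Phi$ is open, it is injective. We identify $\cR$ with its image, an open subset of $\HH^n$ of full measure.

The support of $\chi_j$ in $\cR$ is closed in $\HH^n$, so $\chi_j$ extends by zero to a locally Lipschitz function on $\HH^n$. If a geodesic segment starts in $\cR$ and leaves it, the integral of $|\nabla\chi_j|$ along the segment is at least $1$ for all large $j$. By \eqref{eq:cutoff} and the invariance of the Liouville measure, such segments form a null set. So a dense set of pairs of points of $\cR$ are joined by segments in $\cR$. By continuity, the intrinsic distance of $\cR$ is the hyperbolic distance. Since $\cR$ is dense, its completion is $\HH^n$.
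\end{proof}

\end{document}
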